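\documentclass{amsart}
\usepackage{amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Entropy Bounds via Smooth Graphs]{Sharp Entropy Bounds for Self-Shrinkers\\ via Smooth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E10; Secondary 49Q20.}

\begin{document}

\begin{abstract}
Hershkovits and White proved that a closed self-shrinking hypersurface with nontrivial $k^{\rm th}$ homology has at least the entropy of a round $k$-sphere, with equality only for that sphere. We give a proof that needs neither flow through singularities nor the structure theory of mean convex flows. It rests on a smooth flow of entire graphs, ordinary Morse theory, and one differential inequality.
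\end{abstract}

\maketitle

\section{Introduction}

We call a smooth, properly embedded hypersurface $M\subset\RR^{m+1}$ a {\bf self-shrinker} when its dilates $\sqrt{-t}\,M$, $t<0$, form a mean curvature flow. Self-shrinkers, possibly singular, are what one sees on blowing up a flow at a point of spacetime \cite{Hui,Ilm95,W97}. The basic examples are the cylinders $\Ss^j(\sqrt{2j})\times\RR^{m-j}$, among which we count the sphere.

The {\bf Gaussian areas} of a hypersurface $\Sigma\subset\RR^{n+1}$ and its Colding--Minicozzi {\bf entropy} \cite{CM} are
\[
 F_{Y,r}[\Sigma]=(4\pi r)^{-n/2}\int_\Sigma e^{-|q-Y|^2/4r}\,d\mathcal H^n(q),
 \qquad \Ee[\Sigma]=\sup_{Y,\ r>0}F_{Y,r}[\Sigma].
\]
We write $F=F_{0,1}$. Entropy is unchanged by similarities and by taking the product with a line. Along a flow, Huisken's monotonicity formula \cite{Hui} gives
\begin{equation}\label{huisken}
 F_{Y,r}[\Sigma_t]\le F_{Y,r+t-s}[\Sigma_s]\qquad(s<t).
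\end{equation}
Stone \cite{Stone} found the values for round spheres, which satisfy
\begin{equation}\label{stone}
 2>\Ee[\Ss^1]>\Ee[\Ss^2]>\dots>1.
\end{equation}

Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Hershkovits--White \cite{HW}]\label{main}
Let $M\subset\RR^{m+1}$ be a smooth, closed self-shrinker with $H_k(M)\ne0$, where $k\ge1$. Then $\Ee[M]\ge\Ee[\Ss^k]$. Equality holds only if $m=k$ and $M$ is a round sphere.
\end{theorem}

The case $k=m$ is due to Colding, Ilmanen, Minicozzi and White \cite{CIMW}. The cases $(k,m)=(1,2)$ and $(2,3)$ follow from work of Bernstein and Wang \cite{BW17,BW18}. The proof in \cite{HW} pushes $M$ to one side and runs a weak renormalized flow through its singularities. It relies on an extension of White's mean convex regularity theory \cite{W00,W03,W15} to flows with an ambient vectorfield, and on White's theorem on topological change \cite{W13}.

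We use none of those results. Instead, we flow the graph of a steep function that is nearly a multiple of the characteristic function of one side of $M$. This flow is always smooth. Morse theory finds a horizontal point at which the mean curvature is large and at most $k+1$ principal curvatures are positive. To analyze that point, we use the {\bf ball curvature}
\begin{equation}\label{mu}
 \mu(p)=\sup_{q\in\Sigma\setminus\{p\}}\frac{2\,|\langle p-q,\nu(p)\rangle|}{|p-q|^2}
\end{equation}
of a hypersurface $\Sigma$ with unit normal $\nu$. Thus $1/\mu(p)$ is the largest radius for which both open balls tangent at $p$ miss $\Sigma$. A {\bf Jacobi field} on a flow is a solution of $(\partial_t-\Delta)\psi=|A|^2\psi$. Examples are the mean curvature $H$ and the components of $\nu$. The key fact is that for every positive Jacobi field $\psi$,
\begin{equation}\label{key}
 (\partial_t-\Delta)\frac{\mu}{\psi}\le-\frac{\mu}{\psi}\,|\nabla\log\psi|^2 .
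\end{equation}
There is no drift term in \eqref{key}, so $\mu/\psi$ can be inserted into Huisken's formula. This one inequality yields the curvature bound, the cylinder, and the dimension of its spherical factor.

Several ideas are borrowed. Steep graphs come from Evans and Spruck \cite{ES}. White \cite{W15} and Haslhofer and Kleiner \cite{HK} used smooth graphs to carry curvature estimates past singularities. The maximum principle for $\mu$ is due to Andrews \cite{And} and to Andrews, Langford and McCoy \cite{ALM}. The gradient term that produces \eqref{key} was found by Brendle \cite{Bre}, and Brendle and Naff \cite{BN} used it to localize the noncollapsing estimate. For mean convex flows, sharp bounds on $\mu/H$ appear in \cite{Bre,HK15,Lan}. Studying the complement of a flow in spacetime goes back to \cite{W95}, and \cite{HW} announces a Morse-theoretic treatment of its own topological step. Our contribution is to use \eqref{key} as a heat inequality, with no assumption on the sign of $H$.

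Besides linear parabolic theory, Morse theory, \eqref{huisken} and \eqref{stone}, the main results we quote are the existence theorem for entire graphs \cite{EH} and the standard compactness and local regularity theorems for tangent flows. For the equality case alone we quote, as \cite{HW} does, the entropy instability of nonround closed self-shrinkers. Each is stated where it is used.

\section{Proof of the Entropy Bounds}

As in \cite{HW}, we prove a stronger statement about homotopy groups.

\begin{theorem}\label{homotopy}
Let $M\subset\RR^{m+1}$ be a smooth, closed self-shrinker. If $\pi_k(U)\ne0$ for some component $U$ of $\RR^{m+1}\setminus M$ and some $k\ge1$, then the conclusions of Theorem~\ref{main} hold.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The hypersurface $M$ is connected, since two components would give disjoint compact flows that meet at the origin. By Mayer--Vietoris, $H_k(U)\neq0$ for one of the two sides $U$ of $M$. By the Hurewicz theorem, $\pi_j(U)\ne0$ for some $j$ with $1\le j\le k$. Now apply Theorem~\ref{homotopy} and \eqref{stone}.
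\end{proof}

Theorem~\ref{homotopy} is in turn a consequence of the next result, in which nothing is assumed about the curvature of $\partial K$.

\begin{theorem}\label{region}
Let $U$ be a component of the complement of a smooth, closed self-shrinker $M\subset\RR^{m+1}$. Let $K$ be a closed region with smooth, compact boundary that is disjoint from $U$. If some map $f:\Ss^k\to U$, $k\ge1$, is not null-homotopic in $\RR^{m+1}\setminus K$, then $\Ee[\partial K]\ge\Ee[\Ss^k]$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{homotopy}]
Taking $K=\RR^{m+1}\setminus U$ gives the inequality. If $M$ is round, then equality forces $k=m$ by \eqref{stone}. If $M$ is not round, there is a smooth positive function $\varphi$ on $M$ such that the normal graph of $s\varphi$ has entropy less than $\Ee[M]$ for all small $s\ne0$ (see \cite{CM}, or the proof of \cite[Lemma 1.2]{CIMW}). Choose the sign of $s$ so that this graph misses $U$, and let $K$ be the region it bounds that is disjoint from $U$. The inclusion of $U$ in $\RR^{m+1}\setminus K$ is a homotopy equivalence, so $\Ee[M]>\Ee[\partial K]\ge\Ee[\Ss^k]$.
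\end{proof}

\begin{proof}[Proof of Theorem~\ref{region}]
Put $n=m+1$, and suppose to the contrary that
\[
 \Ee[\partial K]<\Lambda<\Ee[\Ss^k]
\]
for some $\Lambda$. Note that $\Lambda<2$. Fix a smooth function $\theta$ with $\theta=0$ on $(-\infty,0]$, $\theta=1$ on $[1,\infty)$, and $\theta'>0$ on $(0,1)$. For small $\delta>0$, let
\[
 v_0(x)=\theta\big(\dist(x,\RR^n\setminus K)/\delta\big).
\]
This function is smooth, and is constant outside a compact set. Its gradient is nonzero where $0<v_0<1$, and $f$ is not null-homotopic in $\{v_0<1\}$.

Let $\lambda\ge1$. By Ecker and Huisken \cite{EH}, the graph of $\lambda v_0$ evolves for all $t\ge0$ through smooth entire graphs
\[
 \Gamma_t=\operatorname{graph}\big(\lambda v(\cdot,t)\big)\subset\RR^{n+1},
\]
and the derivatives of $v$ are bounded on compact time intervals. Let $\nu$ be the upward unit normal, and let $\psi$ be the Jacobi field $\langle\nu,e_{n+1}\rangle$.

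We fix $\delta$ as in Theorem~\ref{graphs} and let $\lambda\to\infty$. The positive constants $C$ and $c$ do not depend on $\lambda$. By Theorem~\ref{graphs}, $\mu\le C\lambda\psi$. By Theorem~\ref{morse}, there is a point $(x_\lambda,t_\lambda)$ with $c/\lambda\le t_\lambda\le3/2$ at which
\begin{equation}\label{tip}
\begin{gathered}
 \tfrac13<v<\tfrac23,\qquad Dv=0,\qquad \Delta v\le-c,\\
 \text{and $D^2v$ has at most $k+1$ negative eigenvalues.}
\end{gathered}
\end{equation}
Let $p_\lambda\in\Gamma_{t_\lambda}$ be the point over $x_\lambda$, and consider the flows
\[
 t\in[-c\lambda,0]\mapsto\lambda\big(\Gamma_{t_\lambda+t/\lambda^2}-p_\lambda\big).
\]
They satisfy $\mu\le C\psi\le C$, which bounds the curvature and keeps distinct sheets apart. So a subsequence converges smoothly to a properly embedded flow $\Sigma_t$, $t\le0$, with $\mu\le C\psi$. By Assertion~\eqref{a-area} of Theorem~\ref{graphs}, $\Ee[\Sigma_t]\le\Lambda$.

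The second fundamental form of $\Sigma_0$ at the origin is the limit of $-D^2v(x_\lambda,t_\lambda)$. No principal curvature exceeds $\mu$, so \eqref{tip} gives
\begin{equation}\label{origin}
 0<H\le(k+1)\mu\qquad\text{at }(0,0).
\end{equation}
If $\mu$ vanished somewhere, that time slice would lie in a hyperplane. By the maximum principle so would $\Sigma_0$, contrary to \eqref{origin}. Thus $0<\mu\le C\psi$.

Theorem~\ref{ancient} now provides an integer $j$ such that $\Ee[\Ss^j]\le\Lambda$ and $j\mu\le H$ everywhere. (The orientation is the right one because $H(0,0)>0$.) By \eqref{stone}, $j\ge k+1$. So by \eqref{origin}, $\mu/H$ attains its maximum at $(0,0)$.

Apply \eqref{key} to the positive Jacobi field $H$. By the strong maximum principle, $\mu/H$ is constant on the component of the flow through $(0,0)$, and then \eqref{key} shows that $\nabla H=0$ there. Hence the component of $\Sigma_0$ through the origin has constant mean curvature $H>0$. On it, $\psi\ge\mu/C=H/(jC)$, so it is the graph of an entire function $u$. Integrating
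\[
 H=-\operatorname{div}\big(Du/\sqrt{1+|Du|^2}\big)
\]
over a ball $B\subset\RR^n$ gives $H|B|\le|\partial B|$, which is false for large $B$.
\end{proof}

\section{Noncollapsing Relative to a Jacobi Field}

In this section we prove \eqref{key} and apply it to ancient flows. A {\bf flow} will mean a smooth mean curvature flow of properly embedded, oriented hypersurfaces $\Sigma_t\subset\RR^{n+1}$ whose entropy, curvature, and derivatives of curvature are bounded on compact time intervals.

Let $X$ be the position vector, let $A=\nabla\nu$ be the shape operator, with eigenvalues $\kappa_i$ and trace $H$, and let $\Box=\partial_t-\Delta$. We use the standard identities
\begin{equation}\label{evol}
 \Box X=0,\quad \Box\nu=|A|^2\nu,\quad \Box A=|A|^2A,\quad \Box|A|^2=2|A|^4-2|\nabla A|^2 .
\end{equation}
The quotient in \eqref{mu} tends to $|A(e,e)|$ as $q\to p$ in the direction $e$, and to $0$ as $q\to\infty$. Hence $\mu$ is continuous and $|\kappa_i|\le\mu$.

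\begin{definition}
A smooth function $\Phi$ {\bf touches} a continuous function $u$ at $(p,t)$ if $\Phi\ge u$ at nearby points with times $\le t$, with equality at $(p,t)$. We write $\Box u\le g$ if $\Box\Phi\le g$ at every point, after the initial time, at which a function $\Phi$ touches $u$. When $g=0$, we call $u$ a {\bf subsolution}.
\end{definition}

This is the usual viscosity notion. It is preserved by locally uniform limits, and the strong maximum principle and the weak Harnack inequality apply to it.

A bounded subsolution $u$ on a time interval $[s,T]$ is at most $\sup u(\cdot,s)$. Indeed, $u-\eps(|X|^2+(2n+1)t)$ attains its maximum, and can do so only at time $s$, since $\Box|X|^2=-2n$. If also $u\ge0$, then
\begin{equation}\label{mean}
 u(p,t)\le\big(4\pi(t-s)\big)^{-n/2}\int_{\Sigma_s}u\,e^{-|q-p|^2/4(t-s)}\qquad(t>s).
\end{equation}
To see this, compare $u$ with the bounded solution of the heat equation that equals $u$ at time $s$, and apply the weighted form of Huisken's formula \cite[Chapter 4]{Eck} to that solution.

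\begin{theorem}\label{subsolution}
If $\psi$ is a positive Jacobi field on a flow, then \eqref{key} holds. In particular, $\mu/\psi$ is a subsolution.
\end{theorem}

\begin{proof}
Let $u$ touch $\mu/\psi$ at $(p,t)$. If $\mu(p,t)=0$, then $u$ has a minimum there, and so $\Box u\le0$, as required. Otherwise, let $\Phi=u\psi$, which touches $\mu$. We claim that at $(p,t)$,
\begin{equation}\label{logmu}
 \Box\Phi\le|A|^2\Phi-|\nabla\Phi|^2/\Phi,\qquad\text{that is,}\qquad\Box\log\Phi\le|A|^2.
\end{equation}
Since $\Box\log\psi=|A|^2+|\nabla\log\psi|^2$ and $\Box u\le u\,\Box\log u$, this implies \eqref{key}. Let $e_i$ be an orthonormal basis of principal directions at $p$, and write $\Phi_i=\nabla_i\Phi$.

\emph{Case 1: the supremum in \eqref{mu} is attained at some $q\neq p$.} Here we follow \cite{Bre}. Regard $V=X(p)-X(q)$ as a function of two points and time. After reversing $\nu$ if necessary, the function
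\[
 Z=\tfrac12\Phi(p)|V|^2-\langle V,\nu(p)\rangle
\]
has a minimum, equal to $0$, at $(p,q,t)$. Put $b_i=2\langle V,e_i\rangle/|V|^2$. Differentiating in $p$ gives
\[
 \Phi_i=-(\Phi-\kappa_i)b_i.
\]
Differentiating in $q$ shows that $\nu-\Phi V$ is normal at $q$. Since $Z=0$, this vector is the reflection of $\nu$ across $V^\perp$. So the reflected vectors $e_i-b_iV$ form an orthonormal tangent basis at $q$.

Use normal coordinates given by these two bases. Let $\partial_i$ be the sum of the $i^{\rm th}$ derivatives in $p$ and in $q$, and let $\Pp=\partial_t-\sum\partial_i^2$. Then $\partial_iV=b_iV$, and by \eqref{evol}, $\Pp V=0$ and $\Pp\nu=|A|^2\nu$. The product rule gives
\begin{align*}
 0\ge\frac{2\,\Pp Z}{|V|^2}
 &=\Big(\Box\Phi-2\Phi\sum b_i^2-4\sum\Phi_ib_i\Big)-\Big(|A|^2\Phi-2\sum\kappa_ib_i^2\Big)\\
 &=\Box\Phi-|A|^2\Phi+2\sum(\Phi-\kappa_i)b_i^2 .
\end{align*}
Since $0\le\Phi-\kappa_i\le2\Phi$, the last term is at least $|\nabla\Phi|^2/\Phi$. This proves \eqref{logmu}.

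\emph{Case 2: the supremum is not attained.} Then we may assume that $\mu=\kappa_1$ at $(p,t)$. Along the geodesic from $p$ in the direction $e_1$, the quotient in \eqref{mu} is $\kappa_1+\frac s3\nabla_1A_{11}+O(s^2)$. Hence $\nabla_1A_{11}=0$.

Near $(p,t)$ we have $A(E,E)\le\Phi|E|^2$ for all tangent vectors $E$, with equality for $e_1$. Extending $e_1$ to be parallel along geodesics from $p$ and independent of time, we get
\[
 \Phi_i=\nabla_iA_{11},\qquad \nabla_i\nabla_i\Phi\ge\nabla_i\nabla_iA_{11},\qquad\partial_t\Phi\le(\partial_tA)_{11}.
\]
In particular, $Y=\nabla\Phi/(2\Phi)$ is orthogonal to $e_1$. Along the geodesic in the direction $e_1$, now take $E=e_1+sY$, with $e_1$ and $Y$ parallel. Differentiating twice gives
\[
 \nabla_1\nabla_1\Phi-\nabla_1\nabla_1A_{11}\ge4(\nabla_1A)(e_1,Y)+2A(Y,Y)-2\Phi|Y|^2 .
\]
By the Codazzi equations and $A(Y,Y)\ge-\Phi|Y|^2$, the right side is at least
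\[
 4\langle Y,\nabla\Phi\rangle-4\Phi|Y|^2=|\nabla\Phi|^2/\Phi.
\]
Now \eqref{logmu} follows from $\Box A=|A|^2A$.
\end{proof}

\begin{theorem}\label{ancient}
Let $\Sigma_t$, $t\le0$, be a flow with $\Ee[\Sigma_t]\le\Lambda<2$. Suppose that $0<\mu\le C\psi$ for some Jacobi field $\psi$ and constant $C>0$. Then there is a $j\in\{1,\dots,n\}$ such that $\Ee[\Ss^j]\le\Lambda$ and, after possibly reversing $\nu$, we have $j\mu\le H$ everywhere.
\end{theorem}

\begin{proof}
We recall the standard facts about tangent flows, here taken at $-\infty$ \cite{Ilm94,Ilm95,W97}. For some $r_i\to\infty$, the flows $\Sigma^i_t=r_i^{-1}\Sigma_{r_i^2t}$ converge as measures, for $t<0$, to a self-similar integral Brakke flow $\sqrt{-t}\,S$ with $\Ee[S]\le\Lambda$. The supports converge as well. Call a point of $S$ {\bf regular} if it has density one. Near the spacetime track of such a point, the limit is smooth and the convergence is smooth, with multiplicity one \cite{Bra,W05}. Since $\Lambda<2$, almost every point of $S$ is regular.

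The entropy bound makes the tails of Gaussian integrals uniformly small. The rescalings send any fixed point of spacetime toward $(0,0)$. So by \eqref{mean}, every bounded subsolution $u\ge0$ on the original flow, viewed as a function on the rescaled flows, satisfies
\begin{equation}\label{sup}
 \sup u\le\liminf_{i\to\infty}\ (4\pi)^{-n/2}\int_{\Sigma^i_{-1}}u\,e^{-|q|^2/4}.
\end{equation}

Define $\mu_\infty$ at regular points of the limit flow by \eqref{mu}, with $q$ ranging over the whole support. The ball curvatures $\mu_i$ of $\Sigma^i_t$ converge to $\mu_\infty$ locally uniformly on the regular set: smooth convergence handles $q$ near $p$, and convergence of supports handles the other $q$.

Moreover $\mu_\infty>0$. Otherwise $S$ would lie in a hyperplane, and so $F[S]\le1$. The Gaussian density ratios of $\Sigma_t$ about any of its points would then all equal $1$. This would make the flow flat, whereas $\mu>0$.

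Put $w=\mu/\psi$ and $W=\sup w$. On $\Sigma^i_t$ we have $w=\mu_i/\psi_i$, where $\psi_i=r_i\psi$ is a Jacobi field.

\emph{Step 1: after passing to a subsequence, there are points $p_i\in\Sigma^i_{-1}$ that converge to a regular point of $S$ and satisfy $w(p_i)\to W$.}

Choose a bounded open set $O$ whose closure meets $S$ only in regular points, such that $F[S\setminus O]<1/2$. For $\eta>0$, apply \eqref{sup} to $(w-W+\eta)_+$. It shows that the part of $\Sigma^i_{-1}$ where $w>W-\eta$ has Gaussian area at least $1-o(1)$. So that part meets $O$ for large $i$. Now let $\eta\to0$ slowly.

\emph{Step 2: on the component $S_0$ of the regular set that contains $\lim p_i$, the function $\mu_\infty$ is constant, $|A|^2=1/2$, and $\nabla A=0$.}

We work on the smooth flow $\sqrt{-t}\,S_0$, $t<-1$. The numbers $\psi_i(p_i)=\mu_i(p_i)/w(p_i)$ are bounded. By the Harnack inequality, a subsequence of the $\psi_i$ converges smoothly there to a Jacobi field $\psi_\infty\ge\mu_\infty/W>0$. The functions $W-w$ on $\Sigma^i_t$ are nonnegative supersolutions whose values at $(p_i,-1)$ tend to $0$. By the weak Harnack inequality, their limit vanishes for $t<-1$. That is,
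\[
 \mu_\infty/\psi_\infty\equiv W.
\]
Passing to the limit in \eqref{key} now gives $\nabla\psi_\infty=0$. So $\mu_\infty$ is constant on each time slice. By self-similarity, $\mu_\infty$ and $\psi_\infty$ are multiples of $(-t)^{-1/2}$. The Jacobi equation then reads $|A|^2=1/(-2t)$, and the last identity in \eqref{evol} gives $\nabla A=0$. Scaling back to $t=-1$ proves the claim.

\emph{Step 3: $S$ is a cylinder of multiplicity one.}

Let $y$ lie in the closure of $S_0$. Since $\mu_\infty$ is constant on $S_0$, the support of $S$ misses two open balls that are externally tangent at $y$. So a tangent cone to $S$ at $y$ lies in a hyperplane. It is integral with entropy less than $2$, and hence has density one. Thus $y$ is regular, and $S_0$ is closed.

A complete, connected, embedded hypersurface with $\nabla A=0$ and $A\ne0$ is a round cylinder \cite{Law}. Therefore, up to rotation, $S_0=\Ss^j(\sqrt{2j})\times\RR^{n-j}$ for some $j\ge1$, and $F[S_0]=\Ee[\Ss^j]\le\Lambda$. If the remainder $S-S_0$ were nonzero, the monotonicity formula for $\sqrt{-t}\,(S-S_0)$, based at one of its regular points, would give $F[S-S_0]\ge1$. Then $F[S]>2$, which is impossible. So $S=S_0$.

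\emph{Step 4: the inequality $j\mu\le H$.}

Pass to a subsequence and choose $\nu$ so that it converges to the outward normal of $S$. Then $H>0$ and $\mu/H\to1/j$ on $\Sigma^i_{-1}$, locally uniformly. Since $|H|\le n\mu\le nC\psi$, the number
\[
 s_0=\inf\{s\ge0: H+s\psi\ge0\text{ everywhere}\}
\]
is finite. For $s>s_0$, the Jacobi field $H+s\psi$ is at least $(s-s_0)\psi$. By Theorem~\ref{subsolution},
\[
 u=\Big(\frac{\mu}{H+s\psi}-\frac1j\Big)_+
\]
is a bounded subsolution. Where $H>0$, it is at most $(\mu/H-1/j)_+$. So it tends to $0$ locally uniformly on $\Sigma^i_{-1}$, and $u\equiv0$ by \eqref{sup}. Letting $s\to s_0$, we obtain
\[
 H+s_0\psi\ge j\mu\ge-H/n .
\]
Hence $H+\frac n{n+1}s_0\psi\ge0$. By the definition of $s_0$, this forces $s_0=0$.
\end{proof}

\section{Motion of Steep Graphs}

It remains to establish the properties of $\Gamma_t$ that were used in the proof of Theorem~\ref{region}. We keep the notation of that proof. The function $v$ satisfies $0\le v\le1$ and
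\begin{equation}\label{pde}
 v_t=\Delta v-\frac{\lambda^2\,D^2v(Dv,Dv)}{1+\lambda^2|Dv|^2}.
\end{equation}

\begin{theorem}\label{graphs}
If $\delta$ is small enough, there is a constant $C$ such that the following hold for all large $\lambda$.
\begin{enumerate}[\upshape\quad(1)]
\item\label{a-mu} $\mu\le C\lambda\psi$ and $|v_t|\le nC$.
\item\label{a-area} $F_{Y,r}[\Gamma_t]\le\Lambda$ whenever $t+r\le2$ and $\lambda/4\le Y_{n+1}\le3\lambda/4$.
\item\label{a-infty} $v(x,t)-v_0(x)\to0$ as $|x|\to\infty$, uniformly for $t\le2$.
\item\label{a-barrier} $v(\cdot,t)\le1/3$ on $\sqrt{1-t}\;\overline U$ for $0\le t<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{a-mu} If $p$ and $q$ lie over $x$ and $y$ on the graph of a function $u$, then
\[
 |\langle p-q,\nu(p)\rangle|=\psi(p)\,\big|u(y)-u(x)-Du(x)(y-x)\big| .
\]
By Taylor's theorem, $\mu/\psi\le\lambda\sup|D^2v(\cdot,t)|$ on $\Gamma_t$. Thus the subsolution $\mu/\psi$ is bounded on compact time intervals, and the maximum principle gives the first bound with $C=\sup|D^2v_0|$. The second follows because $\lambda v_t=-H/\psi$.

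\eqref{a-area} By \eqref{huisken}, we may assume that $t=0$. Let $\mathbf n$ be the unit normal of $\partial K$ that points into $K$. The part of $\Gamma_0$ with height in $I=[\lambda/8,7\lambda/8]$ is the image of $\partial K\times I$ under
\[
 T(y,z)=\big(y+\delta\,\theta^{-1}(z/\lambda)\,\mathbf n(y),\ z\big).
\]
The map $T-\mathrm{id}$ is $\eps$-Lipschitz with $\eps=O(\delta)$, uniformly in $\lambda$. Extend it to $\RR^{n+1}$ with the same Lipschitz constant. Then $T$ is onto, multiplies areas by at most $(1+\eps)^n$, and multiplies distances by at least $1-\eps$. So this part of $\Gamma_0$ has entropy at most $\big(\frac{1+\eps}{1-\eps}\big)^n\Ee[\partial K]$. Fix $\delta$ so that this is less than $\Lambda$.

The rest of $\Gamma_0$ is a graph at vertical distance at least $\lambda/8$ from $Y$. It contributes at most $(1+\lambda\sup|Dv_0|)\,e^{-\lambda^2/512}$, which tends to $0$.

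\eqref{a-infty} Equation \eqref{pde} has the form $v_t=a^{ij}v_{ij}$, where the matrix $a^{ij}$ has eigenvalues in $[0,1]$. Compare $v$ with the supersolutions $e^{t-\langle\xi,x\rangle}$, $|\xi|=1$, of this linear equation. If $v_\infty$ is the value of $v_0$ near infinity, we get $|v-v_\infty|\le C'e^{t-|x|}$ for some $C'$.

\eqref{a-barrier} Let $M_t=\sqrt{1-t}\,M$ and $d(x,t)=\dist(x,\sqrt{1-t}\;\overline U)$. Since $K$ misses $U$, we have $v_0\le\beta\,d(\cdot,0)^3$ for some $\beta>0$ independent of $\lambda$. It suffices to show that
\[
 g=v-\beta d^3-t/3\le0
\]
when $\lambda$ is large. If not, then for some $t_1<1$ the function $g$ has a positive maximum over $\RR^n\times[0,t_1]$, at a point $(x,t)$ with $t>0$. (If $U$ is unbounded, then $v_\infty=0$, and the maximum is attained by Assertion~\eqref{a-infty}.) If $d=0$ at that point, then $Dv=0$, $D^2v\le0$ and $v_t\ge1/3$, contrary to \eqref{pde}.

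So $x=y+d\xi$, where $d=d(x,t)>0$, $y\in M_t$, and $\xi$ is a unit normal to $M_t$ at $y$. For $y'\in M_{t'}$ and $s>0$ we have $d(y'+s\xi,t')\le s$. Hence
\[
 v(y'+s\xi,t')-\beta s^3-t'/3
\]
is maximized at $(y',s,t')=(y,d,t)$. It follows that $Dv=3\beta d^2\xi$ and $v_{\xi\xi}\le6\beta d$ at $(x,t)$. Since $M_t$ moves by mean curvature, the heat operator of $M_t$ applied to $v(y'+d\xi,t')$ equals $v_t-\tr_{\xi^\perp}D^2v$. Therefore, by \eqref{pde},
\[
 \frac13\le v_t-\tr_{\xi^\perp}D^2v=\frac{v_{\xi\xi}}{1+\lambda^2|Dv|^2}
 \le\frac{6\beta d}{1+9\lambda^2\beta^2d^4}\le\frac{6\beta}{\sqrt{3\lambda\beta}},
\]
where the last step uses $1+a^4\ge a$. This is false for large $\lambda$.
\end{proof}

\begin{remark}
Assertion~\eqref{a-barrier} is the only place in the proof of Theorem~\ref{region} where we use that $M$ is a self-shrinker.
\end{remark}

\begin{theorem}\label{morse}
There is a $c>0$ such that, for all large $\lambda$, \eqref{tip} holds at some point $(x,t)$ with $c/\lambda\le t\le3/2$.
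\end{theorem}

\begin{proof}
Let $P(s)=2\theta(3s-1)$, so that $P=0$ for $s\le1/3$ and $P=2$ for $s\ge2/3$. On $\RR^n\times[0,2]$, define
\[
 \Psi(x,t)=t+P(v(x,t)).
\]
The sphere $f_0=(f,0)$ lies in $\{\Psi=0\}$. By Assertion~\eqref{a-barrier} of Theorem~\ref{graphs} and continuity, the homotopy $(\sqrt{1-t}\,f,\,t)$, $0\le t\le1$, contracts $f_0$ inside $\{\Psi\le1\}$. On the other hand, for small $\tau>0$ the set $\{\Psi\le2\tau\}$ projects into $\{v_0<1\}$, because $t\le2\tau$ and $v<2/3$ on it. So $f_0$ is not null-homotopic in $\{\Psi\le2\tau\}$.

The restriction of $\Psi$ to $\{t=0\}$ has no critical values in $(0,2)$, and $\Psi\ge2$ on $\{t=2\}$. By Assertion~\eqref{a-infty}, $\Psi-t$ is constant outside a compact set. Thus the critical points with values in $[\tau/2,7/4]$ form a compact subset of the interior. Morse theory \cite{Mil} applies between these levels, with a gradient-like vectorfield that is tangent to $\{t=0\}$ and equals $\partial_t$ near spatial infinity.

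Suppose that $D^2\Psi$ has at least $k+2$ negative eigenvalues at each of those critical points. Perturb $\Psi$ slightly in $C^2$ near them, so that $\tau$ and $3/2$ are regular values and the critical points in between are nondegenerate. Their indices are still at least $k+2$. Up to homotopy, the sublevel set for $3/2$ is then obtained from the sublevel set for $\tau$ by attaching cells of dimension at least $k+2$. Such cells cannot make a $k$-sphere null-homotopic, so we have a contradiction.

Hence $\Psi$ has an interior critical point $(x,t)$ at which $D^2\Psi$ has at most $k+1$ negative eigenvalues. We may take $t\le3/2$, since the argument needs only the critical points with values at most $5/4$ if we replace the level $3/2$ by $9/8$. At this point,
\[
 1+P'(v)\,v_t=0,\qquad P'(v)\,Dv=0.
\]
Thus $P'(v)>0$, so $1/3<v<2/3$, $Dv=0$, and $\Delta v=v_t\le-1/\max P'$. The restriction of $D^2\Psi$ to the spatial directions is $P'(v)D^2v$. This proves \eqref{tip}.

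Finally, we bound $t$ from below. Put $r=1/(C\lambda)$. By Assertion~\eqref{a-mu}, $\Gamma_t$ misses the two balls of radius $r$ that are tangent to it at the horizontal point over $x$. So $v(\cdot,t)$ oscillates by at most $2r/\lambda$ on $B(x,r)$, and $v_0$ oscillates there by at most $2r/\lambda+2nCt$. If $nCt\le1/12$, then $1/4\le v_0(x)\le3/4$, so $|Dv_0(x)|$ is bounded below and $v_0$ oscillates by at least a fixed multiple of $r$. In either case $t\ge c/\lambda$ for large $\lambda$.
\end{proof}

\end{document}
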